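# DIMENSION REDUCTION FOR GAUSSIAN PROCESSES IS NO HARDER THAN LINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

Suppose that a response depends on a Gaussian process through finitely many indices, and that the covariance, the link and the number of indices are all unknown. This paper shows that the linear link with Gaussian errors is least favorable. The result holds for any decision problem about the index space, over any class of covariances and index spaces in which a consistent linear fit can be obtained from $o(n)$ observations. If the problem can be solved in linear models with $n$ observations, then a single procedure with $(1+o(1))n$ observations solves it for every link whose Fisher information exceeds the same threshold. No coverage or smoothness condition is imposed, and the indices themselves may be non-Gaussian. The proof transforms the data into a sample that is contiguous to a mixture of linear models with the same index space.

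*AMS 2020 subject classifications.* Primary 62B15, 62H12; secondary 62R10.

*Key words and phrases.* Contiguity, Fisher information, functional data analysis, sliced inverse regression.

**1. Introduction.** Inverse regression estimates the indices of a nonparametric regression by linear operations, without fitting the link. See Li (1991), and the related results on least squares in Brillinger (1982) and Li and Duan (1989). In this paper, we ask how much is lost by not knowing the link when the predictor has high or infinite dimension. Our goal is an answer that holds for all structural assumptions on the predictor and the indices at once.

We adopt the formulation of Hsing and Ren (2009). Let $\{X_t,t\in T\}$ be a zero-mean, second-order process with covariance $R$ and closed linear span $L_X^2$. Let $Y$ be a response, and let $\xi=(\xi_1,\ldots,\xi_p)^T$ be an orthonormal basis of a subspace $S$ of $L_X^2$. Their conditions are:

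(IR1) $Y$ is conditionally independent of $X$ given $\xi$.

(IR2) $\mathrm E(\eta|\xi)\in S$ for every $\eta\in L_X^2$.

The space $S$ is the effective dimension-reduction space (EDRS). We work under the following condition, which implies both.

(G) The residual $W_t=X_t-\mathrm E(X_t\xi^T)\xi$ is a Gaussian process independent of $(\xi,Y)$.

For Gaussian $X$, (G) is equivalent to (IR1). It also allows $\xi$ to be non-Gaussian.

Hsing and Ren (2009) proved that sliced inverse regression (SIR) is consistent in $L_X^2$ when $p$ is known, the tuning is suitable and the slice means cover the EDRS. They left open the failure of coverage, the determination of $p$ and the choice of the tuning parameter. Tests for $p$ were given by Li and Hsing (2010). Minimax rates were later found for particular classes: by Lin, Li, Huang and Liu (2021) and Huang, Tian and Lin (2023) for high-dimensional vectors, and by Chen, Tian, Huang, Lin and Liu (2023) for curves. These results assume coverage and some stability of the inverse regression curve, and for fixed $p$ the rates are those of linear regression. Efficient estimators in fixed dimension are due to Ma and Zhu (2013).

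The closest results to ours are those of Plan and Vershynin (2016) and Thrampoulidis, Abbasi and Hassibi (2015). The latter show that, for one index and a standard Gaussian design, the generalized Lasso has the same limiting error as in a certain linear model. The signal in that model comes from the correlation of $Y$ with the index, and so it vanishes for an even link.

Our main result, Theorem 7, is that this agreement with linear regression is a property of the experiments themselves. Every guarantee for a linear procedure that holds with probability tending to one can be transferred to an unknown link. The sample size increases by a factor $1+o(1)$, provided that a consistent linear fit is possible with $o(n)$ observations. The signal-to-noise ratio of the linear model is matched to the Fisher information of the link, so that constants and thresholds are transferred along with rates. Theorem 8 shows that this matching is exact for each regular single-index link.

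The proof combines three ideas from other contexts.

- A Stein-type correction places the linear regression of a transformed response in $S$. It is the identity underlying non-Gaussian component analysis [Blanchard et al. (2006)], and is related to the Onsager term of Donoho, Maleki and Montanari (2009).
- A linear procedure run on artificial responses produces a list that contains a good initial estimate. This adapts a device of Hopkins, Kane, Lovett and Mahajan (2022).
- A random rotation of the sample removes the remaining nonnormality. Here we follow Diaconis, Eaton and Lauritzen (1992).

Random rotations were used in reductions between statistical problems by Brennan and Bresler (2019). For reductions in the opposite direction, out of Gaussian models, see Lou, Bresler and Pananjady (2025).

The paper is organized as follows. Section 2 describes the models. Section 3 introduces the corrected response and the strength of a link. The reduction and the main theorems are in Section 4, and examples are given in Section 5. All proofs are in Section 6.

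Some limitations should be mentioned. Condition (G) is stronger than (IR2), and we do not treat all processes satisfying the latter. The curves must be observed at common points. Also, the reduction takes time exponential in the size of a pilot sample. This is harmless for a fixed process, but not in general high-dimensional problems, where there is evidence of computational barriers [Damian, Pillaud-Vivien, Lee and Bruna (2024)].

**2. Designs, links and linear models.** We take $T$ to be countable. For a mean-square continuous process on a separable space, $T$ can be any countable dense set containing the observation points. The response takes values in $\mathbb R^{\mathbb N}$, with finite vectors padded by zeros.

Let $\mathcal H_R$ be the reproducing kernel Hilbert space of $R$. Recall that Loève's isometry $\Psi_X:L_X^2\to\mathcal H_R$ sends $\eta$ to the function $t\mapsto\mathrm E(\eta X_t)$. It lets us describe an index space in terms of $R$ alone, and hence speak of the same index space under different laws of $X$.

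DEFINITION 1. A *design* of order $p\ge1$ is a collection $\theta=(R,f_1,\ldots,f_p)$ in which the $f_j$ are orthonormal in $\mathcal H_R$. A *link* of order $p$ is a joint law $\nu$ of $(\xi,Y)$, where $\xi\in\mathbb R^p$, $\mathrm E\xi=0$, $\operatorname{var}(\xi)=I$ and $\mathrm E|\xi|^4<\infty$. A family of links is *compact* if its members have a common order, it is weakly compact, and $\mathrm E|\xi|^4$ is bounded on it.

Given a design and a link of the same order, let $P_{\theta,\nu}$ be the law of $(X,Y)$, where $(\xi,Y)\sim\nu$ and

$$X_t=\sum_{j=1}^p f_j(t)\xi_j+W_t. \tag{1}$$

Here $W$ is an independent centered Gaussian process with covariance $R(s,t)-\sum_jf_j(s)f_j(t)$.

PROPOSITION 1. *The process (1) has covariance $R$ and satisfies* (G). *Moreover, $\xi_j=\Psi_X^{-1}(f_j)$ and $L_X^2=S\oplus L_W^2$.*

Conversely, every model satisfying (G) and $\mathrm E|\xi|^4<\infty$ has the form (1). For subspaces of $L_X^2$, let $d(S,S')$ be the operator norm of the difference of the orthogonal projections. When $S'$ is spanned by given linear combinations of the $X_t$, this distance is determined by the design.

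A *linear link* is one for which $\xi\sim N(0,I)$ and the response is

$$U=B\xi+(I-BB^T)^{1/2}\varepsilon, \tag{2}$$

where $\varepsilon\sim N(0,I_p)$ is independent of $\xi$ and $B$ is a $p\times p$ matrix with $BB^T\le I$. Write $Q_{\theta,B}$ for the resulting law of $(X,U)$. This is Gaussian linear regression with a standardized response. Put

$$\mathcal B_\lambda=\{B:\lambda I\le BB^T\le I\}.$$

On $\mathcal B_\lambda$, the signal-to-noise ratio is at least $\lambda/(1-\lambda)$ in every direction of $S$.

DEFINITION 2. A *problem* consists, for each $n$, of a class $\mathcal D_n$ of designs, an action space, and a measurable set $G_n(\theta)$ of correct actions for each $\theta\in\mathcal D_n$. It is *solvable with $N_n$ observations* over a set of links if there are randomized rules $\delta_n$, based on $N_n$ i.i.d. observations, such that

$$\sup_{\nu\in\mathcal N}\ \sup_{\theta\in\mathcal D_n}P_{\theta,\nu}\{\delta_n\notin G_n(\theta)\}\to0$$

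for every compact subfamily $\mathcal N$. The inner supremum is over designs of the same order as $\nu$.

The rules may not depend on $\mathcal N$. The classes $\mathcal D_n$ are arbitrary, and $T$ may change with $n$. Estimating $S$ to a prescribed accuracy in any metric is a problem in this sense. So are selecting the relevant variables and testing a hypothesis about $S$.

**3. The inverse regression of a corrected response.** SIR rests on the fact that the projection of a function of $Y$ onto $L_X^2$ belongs to $S$. Coverage fails when these projections do not span $S$. We enlarge the supply of such functions by letting them depend on a guess at the indices.

Let $\mathcal T_k$ be the countable set of functions $\psi:\mathbb R^{\mathbb N}\times\mathbb R^k\to\mathbb R^k$ whose components are real trigonometric polynomials in finitely many coordinates, with rational frequencies and coefficients. For $\psi\in\mathcal T_k$ and $\zeta\in(L_X^2)^k$, define the *corrected response*

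$$U(\psi,\zeta)=\psi(Y,\zeta)-\mathrm E\psi(Y,\zeta)-A\zeta+Z,\qquad A=\mathrm E\nabla\psi(Y,\zeta). \tag{3}$$

Here $\nabla\psi$ is the Jacobian with respect to the second argument. The vector $Z\sim N(0,I_k)$ is independent of $(X,Y)$ and serves only to prevent degeneracy.

PROPOSITION 2. *For every $\psi$ and $\zeta$, the projection onto $L_X^2$ of each component of $U(\psi,\zeta)$ belongs to $S$.*

Thus a poor guess $\zeta$ may weaken the signal, but it causes no bias. When $\operatorname{var}(\zeta)$ is nonsingular, let $\rho(\psi,\zeta)$ be the smallest of the $k$ squared canonical correlations between $U(\psi,\zeta)$ and $\zeta$. This quantity involves only moments of $(Y,\zeta)$, so it can be estimated without knowing $S$. By Proposition 2, it is zero whenever $k>p$.

DEFINITION 3. The *strength* of a link is $\lambda(\nu)=\sup_{\psi\in\mathcal T_p}\rho(\psi,\xi)$.

For a scalar trigonometric polynomial $g$ as above, put

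$$D(g)=\mathrm E\{g(Y,\xi)\xi-\nabla g(Y,\xi)\}\in\mathbb R^p.$$

In the spirit of Huber (1964), say that $\nu$ has a *score* $s=s(Y,\xi)$ if $\mathrm E|s|^2<\infty$ and $D(g)=\mathrm E(gs)$ for all such $g$. Its Fisher information is then $\mathcal I=\mathrm E(ss^T)$. If $\xi$ is Gaussian and $Y$ has a regular conditional density $q(y|z)$ given $\xi=z$, integration by parts gives the usual score $\nabla_z\log q(y|z)$.

PROPOSITION 3. (a) *$\lambda(\nu)=0$ if and only if, for some unit vector $a$, the variable $a^T\xi$ is standard normal and independent of $(Y,(I-aa^T)\xi)$.*

(b) *If $\nu$ has a score and $\iota$ is the smallest eigenvalue of $\mathcal I$, then $\lambda(\nu)=\iota/(1+\iota)$.*

(c) *$\lambda(\nu)$ is at least the smallest eigenvalue of $\operatorname{var}\{\mathrm E(\xi|Y)\}$.*

REMARKS. (a) The exceptional case in part (a) is that of a superfluous index, which can be absorbed into $W$. For Gaussian $X$, positive strength just means that $S$ is the minimal space satisfying (IR1).

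(b) The eigenvalue in part (c) is the $p$th eigenvalue of the inverse regression operator of Hsing and Ren (2009). The inequality can be very far from an equality. Let $Y=\cos\xi_1+\xi_2^2+\sigma\varepsilon$, with $\xi_1,\xi_2,\varepsilon$ independent standard normal. Then that operator is zero, while $\iota=(1-e^{-2})/(2\sigma^2)$.

**4. Reduction and asymptotic theory.** Fix $\lambda\in[0,1)$ and classes $\mathcal D_n$. The only condition on the classes concerns linear models.

(P) There are $\kappa\in(0,1)$, integers $m_n\ge1$ and a *pilot* rule with the following property. From $m_n$ observations with a $p$-dimensional response, it produces $p$ finite linear combinations of the $X_t$. For each $p$, their span $\widehat S$ satisfies $d(\widehat S,S)\to0$ in $Q_{\theta,\kappa I}$-probability, uniformly over the designs of order $p$ in $\mathcal D_n$.

Choose integers $b_n$ and $h_n\le n$ with $b_n/m_n\to\infty$ and $h_n\to\infty$. Split a sample into three blocks of size $b_n$ and a fourth of size $N=n+h_n$. Enumerate $\mathcal T_k$ as $\psi_{k,1},\psi_{k,2},\ldots$, listing each element infinitely often. Let $K=K_n$ tend to infinity slowly. It is specified in the proof of Lemma 5 in terms of $b_n/m_n$ alone.

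To *rotate* $N$ observations down to $n$ means to multiply the data matrix, whose rows are the observations, by the first $n$ rows of an independent Haar orthogonal matrix of order $N$. The reduction has four steps.

*Step* 1. Rotate the predictors of the first block down to $m_n$. For each $k\le K$, run the pilot on these predictors $L=\lceil\exp(2m_nK^2)\rceil$ times, each time with fresh artificial $N(0,I_k)$ responses. Call the outputs $\zeta$ *candidates*.

*Step* 2. Multiply each candidate by the inverse square root of its sample second-moment matrix in the second block. Discard it if that matrix is singular.

*Step* 3. For each candidate $\zeta$, of dimension $k$ say, and each $j\le K$, estimate the means of $\psi$, $\nabla\psi$, $\psi\psi^T$, $\psi\zeta^T$ and $\zeta\zeta^T$, where $\psi=\psi_{k,j}(Y,\zeta)$. Use the third block and the entrywise median of means. Let $\widehat\rho$ be the resulting plug-in estimate of $\rho(\psi_{k,j},\zeta)$, and accept $(k,j,\zeta)$ if

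$$\widehat\rho\ge\lambda+2/j. \tag{4}$$

Among the accepted triples, select one with the largest $k$ and, subject to this, the smallest $j$. Let $\widehat p$ be this $k$. If none is accepted, the output is arbitrary.

*Step* 4. In the fourth block, compute the corrected responses (3) for the selected $\psi$ and $\zeta$, with sample means in place of expectations. Standardize them by their sample second-moment matrix. Rotate the predictors and these responses jointly down to $n$, and call the result $\mathbf D_n$.

The first lemma describes the effect of a rotation. Write $\|\cdot\|_F$ for the Frobenius norm.

LEMMA 4. *Let $\mathbf V$ be a fixed $N\times q$ matrix such that $\Delta=N^{-1}\mathbf V^T\mathbf V-I$ satisfies $\|\Delta\|_F\le1/2$. Let the $N$ rows of $\mathbf W$ be i.i.d. centered Gaussian processes, and let $\mathbf O$ rotate $N$ observations down to $n\le N-2q-2$. Then, for every measurable $\phi$ with values in $[0,1]$,*

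$$\mathrm E\phi(\mathbf O\mathbf V,\mathbf O\mathbf W)\le C_q\Big(\frac N{N-n}\Big)^{q(q+1)/4}e^{n\|\Delta\|_F^2/2}\{\mathrm E\phi(\mathbf V_0,\mathbf W_0)\}^{1/2}.$$

*Here $C_q$ depends only on $q$, $\mathbf W_0$ consists of the first $n$ rows of $\mathbf W$, and $\mathbf V_0$ is an independent $n\times q$ standard normal matrix.*

The bound does not involve the dimension or the covariance of the process. The second lemma describes the selection.

LEMMA 5. *Assume* (P), *and let $\mathcal N$ be a compact family of links of order $p$, each of strength greater than $\lambda$. There is an integer $j_0$, depending only on $\mathcal N$ and $\lambda$, such that the selected triple satisfies*

$$\widehat p=p,\qquad j\le j_0,\qquad \tfrac12I\le\operatorname{var}(\zeta)\le2I,\qquad \rho(\psi_{p,j},\zeta)\ge\lambda+1/j_0 \tag{5}$$

*with probability tending to one, uniformly over $\nu\in\mathcal N$ and the designs of order $p$ in $\mathcal D_n$.*

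Together they give the reduction.

THEOREM 6. *Under the assumptions of Lemma 5, put $\lambda'=\lambda+1/j_0$. Let $\theta_n\in\mathcal D_n$ have order $p$, and let $\nu_n\in\mathcal N$. Let $\phi_n$ be measurable functions with values in $[0,1]$, and put*

$$\alpha_n=\sup_{B\in\mathcal B_{\lambda'}}\int\phi_n\,dQ_{\theta_n,B}^{\,n}.$$

*If $\alpha_n(n/h_n)^c\to0$ for every $c>0$, then $\mathrm E\phi_n(\mathbf D_n)\to0$ under $P_{\theta_n,\nu_n}$.*

When $h_n$ is proportional to $n$, the hypothesis is simply $\alpha_n\to0$. An event that is negligible in the linear models with design $\theta_n$ is then negligible for $\mathbf D_n$. Letting $h_n/n\to0$ slowly gives the main result.

THEOREM 7. *Let $0\le\lambda<1$, and assume* (P) *with $m_n=o(n)$. For any problem on the classes $\mathcal D_n$, the following are equivalent:*

(i) *It is solvable with $(1+o(1))n$ observations over the linear links with $BB^T>\lambda I$.*

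(ii) *It is solvable with $(1+o(1))n$ observations over all links of strength greater than $\lambda$.*

*The rule in* (ii) *can be chosen to report $p$ correctly as well.*

REMARKS. (a) Put $\lambda=\iota_0/(1+\iota_0)$. Statement (i) concerns linear models with signal-to-noise ratio above $\iota_0$. Statement (ii) includes every link with $\mathcal I>\iota_0I$. With $\lambda=0$, it includes every link that has no superfluous index.

(b) The condition $m_n=o(n)$ is needed only for the factor $1+o(1)$. For general $m_n$, the same proof gives (ii) with $(1+o(1))n+3b_n$ observations.

(c) Rotation commutes with restriction to a subset of $T$. If the pilot and the linear rule use the curves only on a grid, then so does the resulting procedure, even when the indices depend on the whole process.

Theorem 7 says that no link is harder than a linear link with the same information. We next show that, in the basic case, no regular link is easier.

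Let $X\sim N(0,I_J)$ and $\xi=u^TX$ for a unit vector $u$, and write $P_u$ for the law of $(X,Y)$. Call the link *regular* if it has a score, its information $\iota$ is positive, and

$$\mathrm{KL}(P_u,P_{u'})\le\{\iota/2+o(1)\}|u-u'|^2\qquad\text{as }|u-u'|\to0. \tag{6}$$

By rotation invariance, the divergence depends only on $|u-u'|$. Linear links with $0<|B|<1$ are regular.

For a finitely supported prior $\pi$ on the unit sphere, let $e_\pi(n)$ be the Bayes risk for the loss $|\widehat u-u|^2$, based on $n$ observations with the link known. Let $g_\pi(t)$ be the Bayes risk based on a single observation from $N(u,t^{-1}I_J)$.

THEOREM 8. *For every regular link and $\epsilon\in(0,1)$, there is an $r>0$ such that*

$$(1-\epsilon)\,g_\pi((1+\epsilon)n\iota)\le e_\pi(n)\le(1+\epsilon)\,g_\pi((1-\epsilon)n\iota)$$

*for all $J$, all $n\ge3/\epsilon$ and all $\pi$ whose support has diameter at most $r$.*

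The radius $r$ does not shrink with $n$ or $J$. In any dimension, therefore, the local Bayes risks depend on the link only through $n\iota$, up to factors arbitrarily close to one.

**5. Examples.** We first transfer a standard model selection bound. At stage $n$, let $F_1,F_2,\ldots$ be spaces spanned by $D_1,D_2,\ldots\ge1$ given finite linear combinations of the observed $X_t$. Let weights $w_j\ge0$ satisfy $\sum_je^{-w_j}\le1$, and put

$$\omega_n(\theta,m)=\inf_j\Big\{\sup_{\eta\in S,\|\eta\|=1}\ \inf_{f\in F_j}\|\eta-f\|^2+\frac{D_j+w_j}m\Big\},$$

where the norm is that of $L_X^2$.

COROLLARY 9. *Let $m_n=o(n)$. There is an estimator $(\widehat p,\widehat S)$, based on $n$ observations and depending only on $m_n$ and the $(F_j,w_j)$, with the following property. For every link of positive strength, and every sequence of designs of the same order with $\omega_n(\theta_n,m_n)\to0$,*

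$$\mathrm P(\widehat p=p)\to1\qquad\text{and}\qquad d^2(\widehat S,S)=O_p(\omega_n(\theta_n,n)).$$

EXAMPLE 1. Let $X$ be a fixed mean-square continuous Gaussian process, observed at the first $J_n\to\infty$ points of a dense sequence. Take $F_j=\operatorname{span}\{X_{t_1},\ldots,X_{t_j}\}$ and $w_j=j$ for $j\le J_n$. Then $\omega_n(\theta,m_n)\to0$ whenever $m_n\to\infty$. Hence the whole minimal EDRS and its dimension are estimated consistently, with data-driven tuning. Neither coverage nor the condition $J_n=o(n)$ of Hsing and Ren (2009) is required. With $m_n\asymp\log\log n$ and $b_n\asymp\log n$, the number of candidates is at most polynomial in $n$.

EXAMPLE 2. Let $X\in\mathbb R^J$, and suppose that the indices involve only $s$ coordinates. Let the $F_j$ run over spans of subsets of the coordinates, with weight $k+k\log(eJ/k)$ for a subset of size $k$. If $s\log(eJ/s)=o(m_n)$, then

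$$d^2(\widehat S,S)=O_p\{s\log(eJ/s)/n\}.$$

This holds for every covariance matrix, with $s$ unknown. The response may even be constant. In that case $S$ is the non-Gaussian subspace of Blanchard et al. (2006), and it is recovered without labels at the rate of supervised regression.

EXAMPLE 3. Let $p=1$ and $X\in\mathbb R^J$, with arbitrary nonsingular covariance, $J\to\infty$ and $J=o(n)$. In (2), least squares estimates $B\xi$ with squared error $(1+o_p(1))(1-B^2)J/n$. It also serves as a pilot, with $m_n\asymp(nJ)^{1/2}$. Fix $\iota_0>0$. By Theorem 7, one estimator using $(1+o(1))n$ observations satisfies

$$\mathrm P\{d^2(\widehat S,S)\le J/(n\iota_0)\}\to1$$

for every link with Fisher information greater than $\iota_0$.

**6. Proofs.**

PROOF OF PROPOSITION 1. The covariance of $W$ is the reproducing kernel of the orthogonal complement of $f_1,\ldots,f_p$, so $W$ exists. Clearly $X$ has covariance $R$, and $\mathrm E(\xi_jX_t)=f_j(t)$. Hence $\Psi_X^{-1}(f_j)$ is the projection of $\xi_j$ onto $L_X^2$. Both variables have norm one, so they coincide. The other claims follow from (1). $\square$

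PROOF OF PROPOSITION 2. Write $\zeta=C\xi+w$, where $w$ has components in $L_W^2$, and let $v\in L_W^2$. The pair $(v,w)$ is Gaussian and independent of $(\xi,Y)$. Gaussian integration by parts, conditionally on $(\xi,Y)$, gives

$$\mathrm E\{\psi(Y,\zeta)v\}=\mathrm E\{\nabla\psi(Y,\zeta)\}\,\mathrm E(wv)=A\,\mathrm E(\zeta v).$$

Thus $U(\psi,\zeta)$ is orthogonal to $L_W^2$, and Proposition 1 applies. $\square$

PROOF OF PROPOSITION 3. Let $\Gamma$ be the matrix whose $j$th row is $D(\psi_j)^T$, where the $\psi_j$ are the components of $\psi$. Then

$$U(\psi,\xi)=\Gamma\xi+e,\qquad e=\psi-\mathrm E\psi-\mathrm E(\psi\xi^T)\xi+Z,$$

and $e$ is uncorrelated with $\xi$. The squared canonical correlations are therefore $\mu/(1+\mu)$, where $\mu$ runs over the eigenvalues of $\Gamma^T\operatorname{var}(e)^{-1}\Gamma$.

(a) The strength is zero exactly when the vectors $D(g)$ fail to span $\mathbb R^p$. This means that $a^TD(g)=0$ for some unit vector $a$ and all $g$. Let $\varphi(x,v)=\mathrm E\exp(ix^TY+iv^T\xi)$ for finitely supported $x$. By continuity in the frequencies, the last condition is equivalent to

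$$a^T\nabla_v\varphi(x,v)=-(a^Tv)\varphi(x,v)\qquad\text{for all }x,v.$$

This holds if and only if $\varphi(x,v+ta)=e^{-t^2/2}\varphi(x,v)$ for all $x$, all $t$ and all $v\perp a$, which is the stated condition.

(b) Taking $g=1$ gives $\mathrm Es=0$. Taking $g=t^{-1}\sin(tz_j)$ and letting $t\to0$ gives $\mathrm E(\xi_js)=0$. Hence $\Gamma=\mathrm E(\psi s^T)=\mathrm E(es^T)$, and the Cauchy–Schwarz inequality yields $\Gamma^T\operatorname{var}(e)^{-1}\Gamma\le\mathcal I$.

By uniqueness of Fourier transforms, $\mathcal T_p$ is dense in $L^2(\nu;\mathbb R^p)$. As $\psi\to ts$ in this space,

$$\Gamma^T\operatorname{var}(e)^{-1}\Gamma\to t^2\mathcal I(t^2\mathcal I+I)^{-1}\mathcal I.$$

The right-hand side tends to $\mathcal I$ as $t\to\infty$.

(c) Put $M=\operatorname{var}\{\mathrm E(\xi|Y)\}$. Let $\psi$ depend on $y$ alone, so that $A=0$, and let it tend to $t\,\mathrm E(\xi|Y)$ in $L^2$. The squared canonical correlations tend to the eigenvalues of $t^2M(t^2M+I)^{-1}M$. Now let $t\to\infty$. $\square$

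PROOF OF LEMMA 4. Put $h=N-n$ and $\Sigma=I+\Delta$. Given $\mathbf O$, the matrix $\mathbf O\mathbf W$ has the law of $\mathbf W_0$. It is therefore independent of $\mathbf O\mathbf V$. The latter has the law of $N^{1/2}\mathbf H\Sigma^{1/2}$, where $\mathbf H$ consists of the first $n$ rows of a uniformly distributed $N\times q$ matrix with orthonormal columns.

Let

$$\mathsf w_k(M)=\frac{\det(M)^{(k-q-1)/2}e^{-\operatorname{tr}(M)/2}}{2^{kq/2}\pi^{q(q-1)/4}\prod_{i=0}^{q-1}\Gamma((k-i)/2)},\qquad M>0,$$

be the Wishart density, set equal to zero elsewhere. If $\mathbf G$ is an $N\times q$ standard normal matrix, then $\mathbf G(\mathbf G^T\mathbf G)^{-1/2}$ is uniformly distributed and independent of $\mathbf G^T\mathbf G$. Thus $N^{1/2}\mathbf H$ has the conditional law of the first $n$ rows of $\mathbf G$ given $\mathbf G^T\mathbf G=NI$. By Bayes' formula, its density with respect to the standard normal law is

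$$\mathbf x\mapsto\mathsf w_h(NI-\mathbf x^T\mathbf x)/\mathsf w_N(NI).$$

The maximum of $\mathsf w_h$ is attained at $(h-q-1)I$. By Stirling's formula, this maximum is of order $h^{-q(q+1)/4}$, and $\mathsf w_N(NI)$ is of order $N^{-q(q+1)/4}$, with constants depending only on $q$. Consequently, the law of $\mathbf O\mathbf V$ is at most $C_q(N/h)^{q(q+1)/4}$ times $N(0,\Sigma)^{\otimes n}$.

Under $N(0,I)^{\otimes n}$, the likelihood ratio of $N(0,\Sigma)^{\otimes n}$ has second moment

$$\det(I-\Delta^2)^{-n/2}\le\exp(n\|\Delta\|_F^2).$$

The Cauchy–Schwarz inequality and $\phi^2\le\phi$ complete the proof. $\square$

PROOF OF LEMMA 5. Write $m=m_n$ and $b=b_n$. All limits below are uniform in $\theta$ and $\nu$. In part (d) we define an increasing function $c(K)\ge K^7$ that depends only on the enumeration of the $\mathcal T_k$. We take $K_n$ to be the largest $K$ with $c(K)m\le b$. Then $K_n\to\infty$, so we may assume that $p\le K$ and $\mathrm E|\xi|^4\le K$. The proof has five parts.

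(a) *Some candidate is close to $S$.* By (P), there are $r_n\to0$ such that the pilot satisfies $d(\widehat S,S)\le r_n$ with $Q_{\theta,\kappa I}$-probability tending to one. Call this event success.

Suppose first that the $m$ predictors $\mathbf X$ are i.i.d. Gaussian with covariance $R$. Under $Q_{\theta,\kappa I}$, the conditional density of the response matrix $\mathbf U$ given $\mathbf X$, relative to the standard normal law, is at most

$$(1-\kappa^2)^{-mp/2}\exp(\|\mathbf U\|_F^2/2).$$

For large $n$, this is at most $e^{mK^2}$ on the event $\|\mathbf U\|_F^2\le mpK$. By Markov's inequality, that event has probability at least $1-1/K$. Let $a(\mathbf X)$ be the conditional probability of success with artificial responses. Then

$$a(\mathbf X)\ge e^{-mK^2}\,Q_{\theta,\kappa I}\big(\text{success},\ \|\mathbf U\|_F^2\le mpK\,\big|\,\mathbf X\big).$$

Hence $a(\mathbf X)\ge e^{-mK^2}/2$ with probability tending to one.

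The same holds for the rotated predictors of Step 1. To see this, apply Lemma 4 to (1), conditionally on the $b\times p$ matrix $\mathbf V$ of indices. Here $b/(b-m)\le2$, and $\|\Delta\|_F^2=O_p(1/b)$ by the fourth-moment bound. When $a(\mathbf X)\ge e^{-mK^2}/2$, all $L$ runs with $k=p$ fail with conditional probability at most $\exp(-e^{mK^2}/2)$, which tends to zero.

(b) *All candidates are correctly standardized.* Condition on Step 1. For each candidate, $S+\operatorname{span}(\zeta)$ has an orthonormal basis $(\xi,w)$, where $w$ is standard normal, independent of $\xi$, and of dimension at most $K$. Consider the sample second-moment matrix of this basis in the second block.

Its $\xi\xi^T$ part is the same for all candidates and equals $I+o_p(1)$. On the event that this part is at most $2I$, each other entry differs from its mean by more than $K^{-2}$ with probability at most $2\exp(-c_0b/K^4)$, for an absolute constant $c_0>0$. For the $ww^T$ entries this is Bernstein's inequality, and the $\xi w^T$ entries are conditionally Gaussian. There are at most $4K^3L$ entries in all, and $b\ge mK^7$.

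A union bound now shows that, with probability tending to one, all these matrices are $I+o(1)$ in operator norm. In that event, exactly the degenerate candidates are discarded, and the others satisfy $\operatorname{var}(\zeta)=I+o(1)$ after Step 2. A successful candidate then has the form $\zeta=C\xi+w'$, with $\mathrm E|w'|^2=o(1)$ and $CC^T=I+o(1)$. Therefore

$$\min_{O\text{ orthogonal}}\mathrm E|\zeta-O\xi|^2=o(1). \tag{7}$$

(c) *Finitely many transformations suffice.* Fix $\nu\in\mathcal N$ and an orthogonal matrix $O$, and choose $\psi$ with $\rho(\psi,\xi)>\lambda$. The function $(y,z)\mapsto\psi(y,O^Tz)$, used with $\zeta=O\xi$, gives the same corrected response. Its frequencies can be perturbed to rational values while keeping $\rho>\lambda$. Since every element of $\mathcal T_p$ is listed infinitely often, there is a $j$ such that

$$\rho(\psi_{p,j},O\xi)>\lambda+4/j. \tag{8}$$

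For fixed $j$, the left-hand side is continuous in $(\nu,O)$. Indeed, the moments involved are integrals of continuous functions of at most quadratic growth in $\xi$, and fourth moments are bounded on $\mathcal N$. By compactness, there is a $j_0$ such that every pair $(\nu,O)$ satisfies (8) for some $j\le j_0$.

These finitely many functions and their Jacobians are bounded and Lipschitz. Also, every corrected response has variance at least $I$. It follows from (7) that, for large $n$, a successful candidate satisfies

$$\rho(\psi_{p,j},\zeta)\ge\lambda+3/j\qquad\text{for some }j\le j_0. \tag{9}$$

(d) *All the estimates $\widehat\rho$ are accurate.* Condition on Steps 1 and 2, and suppose that $I/2\le\operatorname{var}(\zeta)\le2I$ for all remaining candidates. The variables whose means are estimated in Step 3 then have second moments bounded by some $\sigma^2(K)$, and there are at most $5K^4L$ of them.

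On the relevant compact set of moments, the variances of $\zeta$ and of the corrected response are bounded below. Hence there is a $\tau(K)>0$ such that errors of at most $\tau(K)$ in the moments change $\rho$ by at most $1/K$.

By the inequalities of Chebyshev and Hoeffding, the median of $G\le b$ group means has error at most $3\sigma(K)(G/b)^{1/2}$, except with probability $e^{-G/8}$. Take $G=\lceil8\log(5K^5L)\rceil$, which is at most $m$ times a function of $K$. Choose $c(K)$ so large that $b\ge c(K)m$ implies $G\le b$ and $3\sigma(K)(G/b)^{1/2}\le\tau(K)$. With conditional probability at least $1-1/K$, we then have $|\widehat\rho-\rho|\le1/K$ for all triples.

(e) *Conclusion.* Suppose that the events above occur and that $K\ge j_0$. Since $j\le K$, every accepted triple has $\rho\ge\lambda+1/j>0$ by (4). It therefore has $k\le p$ by Proposition 2. The triple in (9) is accepted. Thus the selected triple has $k=p$ and $j\le j_0$, and (5) follows. $\square$

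PROOF OF THEOREM 6. By Lemma 5, we may condition on Steps 1–3 and assume (5). The constants below, including those in the $O_p$ terms, depend only on $\mathcal N$ and $j_0$.

Let $\chi=(\xi,w)$ be an orthonormal basis of $S+\operatorname{span}(\zeta)$. It has at most $2p$ components, and

$$X_t=\mathrm E(X_t\chi^T)\chi+W'_t, \tag{10}$$

where $W'$ is Gaussian and independent of $(\chi,Y,Z)$. Let $U$ be the selected corrected response, and put $\Sigma=\operatorname{var}(U)$. By Proposition 2,

$$U=C\xi+e,$$

where $e$ is centered and orthogonal to $L_X^2$. Because $e$ contains the independent term $Z$, the matrix $\Omega=\operatorname{var}(e)$ satisfies $I\le\Omega\le\Sigma$. By (5), $\Sigma$ is bounded. Hence $V=(\chi,\Omega^{-1/2}e)$ has mean zero, identity covariance, bounded fourth moments and dimension $q\le3p$.

Let $\widetilde U_i$ be the standardized responses in Step 4 before rotation. The sample means used there, and the sample second-moment matrix, are within $O_p(N^{-1/2})$ of their population values. Also, $\zeta_i$ and $U_i$ are linear functions of $V_i$ with bounded coefficients. It follows that

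$$\Sigma^{1/2}\widetilde U_i=U_i+E_0+E_1V_i,$$

where the vector $E_0$ and the matrix $E_1$ are $O_p(N^{-1/2})$ and do not depend on $i$. Let $\mathbf V$ be the matrix with rows

$$(\chi_i,\widetilde e_i),\qquad\widetilde e_i=\Omega^{-1/2}(\Sigma^{1/2}\widetilde U_i-C\xi_i).$$

Then $\Delta=N^{-1}\mathbf V^T\mathbf V-I$ is $O_p(N^{-1/2})$. Moreover, $\mathbf V$ is a function of the $(\chi_i,Y_i,Z_i)$, so it is independent of the $W'_i$.

Each pair $(X_i,\widetilde U_i)$ is obtained from $(\chi_i,\widetilde e_i,W'_i)$ by one fixed linear map, given by (10) and

$$\widetilde U_i=\Sigma^{-1/2}(C\xi_i+\Omega^{1/2}\widetilde e_i).$$

This map commutes with rotation. If its input $(\chi_i,\widetilde e_i)$ is replaced by a standard normal vector, its output has law $Q_{\theta_n,B}$ with $B=\Sigma^{-1/2}C$, because $\Sigma=CC^T+\Omega$.

Now $BB^T$ is the variance of the projection of $\Sigma^{-1/2}U$ onto $L_X^2$. It dominates the variance of the projection onto $\operatorname{span}(\zeta)$, whose smallest eigenvalue is $\rho(\psi,\zeta)\ge\lambda'$. Hence $B\in\mathcal B_{\lambda'}$.

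Apply Lemma 4 conditionally on $\mathbf V$. For each fixed $M$ and all large $n$,

$$\mathrm E\phi_n(\mathbf D_n)\le\mathrm P(N\|\Delta\|_F^2>M)+C_q(2n/h_n)^{q(q+1)/4}e^{M/2}\alpha_n^{1/2}.$$

Let $n\to\infty$ and then $M\to\infty$. $\square$

PROOF OF THEOREM 7. Under (2), $\mathrm E(\xi|U)=B^TU$. By Proposition 3(c), a linear link with $BB^T>\lambda I$ has strength greater than $\lambda$. Thus (ii) implies (i).

Assume (i), with rules $\delta_n$ that use $n'=(1+o(1))n$ observations. Let $\alpha_n(p,j)$ be their maximal error probability over the designs of order $p$ in $\mathcal D_n$ and $B\in\mathcal B_{\lambda+1/j}$. These linear links form a compact family, so $\alpha_n(p,j)\to0$ for each $p$ and $j$. A diagonal argument gives $x_n\to\infty$, with $x_n\le n^{1/2}$, such that $\alpha_n(p,j)x_n^c\to0$ for all $p$, $j$ and $c$.

Run the reduction with output size $n'$, taking $h_n=\lceil n'/x_n\rceil$ and $b_n=\lceil(nm_n)^{1/2}\rceil$, and apply $\delta_n$ to the output. This uses $(1+o(1))n$ observations and no knowledge of the link.

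Let $\mathcal N$ be a compact family of links of strength greater than $\lambda$, and take any $\nu_n\in\mathcal N$ and $\theta_n\in\mathcal D_n$ of the same order. Apply Theorem 6 with $\phi_n$ equal to the conditional probability, given its input, that $\delta_n\notin G_n(\theta_n)$. The error probability tends to zero. Since the sequences were arbitrary, the convergence is uniform. The claim about $p$ is part of Lemma 5. $\square$

PROOF OF THEOREM 8. For a finitely supported law $\mu$ on the unit sphere, put $v_\mu=\mathrm E|u-\mathrm Eu|^2$. Let $H_\mu$ be the mutual information between $u$ and one observation $(X,Y)$. Let $G_\mu(t)$ be that between $u$ and $Z_t=tu+t^{1/2}N(0,I)$. We use the identity $G_\mu'(t)=g_\mu(t)/2$ of Guo, Shamai and Verdú (2005), which gives $G_\mu(t)\le tv_\mu/2$. We also use the Donsker–Varadhan inequality: mutual information is at least $\mathrm Ef-\log\mathrm E_0e^f$, where $\mathrm E_0$ refers to the product of the marginals.

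We first show that, for fixed $t$,

$$H_\mu=(1+o(1))\,\iota v_\mu/2,\qquad G_\mu(t)=(1+o(1))\,tv_\mu/2, \tag{11}$$

uniformly in $J$ and $\mu$, as the diameter $r$ of the support tends to zero.

For $G_\mu$, take $f=(u-\mathrm Eu)^T(Z_t-t\,\mathrm Eu)$. Then $\mathrm Ef=tv_\mu$. With $u'$ an independent copy of $u$,

$$\mathrm E_0e^f=\mathrm E\exp\{t(u-\mathrm Eu)^T(u'-\mathrm Eu)+t|u-\mathrm Eu|^2/2\}=1+tv_\mu/2+O(r^2v_\mu).$$

This gives the required lower bound.

For $H_\mu$, put $\bar u=\mathrm Eu/|\mathrm Eu|$ and $u_\perp=u-(u^T\bar u)\bar u$. Then $\mathrm Eu_\perp=0$, and both $\mathrm E|u-\bar u|^2$ and $\mathrm E|u_\perp|^2$ equal $(1+O(r^2))v_\mu$. The upper bound follows from $H_\mu\le\mathrm E\,\mathrm{KL}(P_u,P_{\bar u})$ and (6).

For the lower bound, fix $\psi\in\mathcal T_1$ and take $f=\psi(Y,\bar u^TX)\,u_\perp^TX$. Given $u$, let $a$ be its angle with $\bar u$. Then

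$$\bar u^TX=\xi\cos a-w\sin a,\qquad u_\perp^TX=(\xi\sin a+w\cos a)\sin a,$$

where $w$ is standard normal and independent of $(\xi,Y)$. Integration by parts in $w$ gives $\mathrm Ef=\{D(\psi)+o(1)\}v_\mu$.

Under $\mathrm E_0$, the data come from $P_{u'}$. We have $\mathrm E_0f=0$ and $\mathrm E_0(|f|^3e^{|f|})=O(rv_\mu)$. Also, $|\bar u-u'|=O(r)$, and $u_\perp^TX$ has correlation $O(r)$ with $u'^TX$. Hence $\mathrm E_0f^2=\{\mathrm E\psi^2(Y,\xi)+o(1)\}v_\mu$, and so

$$H_\mu\ge\{\mathrm E(\psi s)-\mathrm E\psi^2/2+o(1)\}v_\mu.$$

Taking $\psi$ close to $s$ in $L^2$ proves (11).

Fix $\eta>0$. By (11), if $r$ is small, every law $\mu$ on the support of $\pi$ satisfies

$$G_\mu((1-\eta)\iota)\le(1-\eta)\iota v_\mu/2\le H_\mu\le G_\mu((1+\eta)\iota). \tag{12}$$

Let $F(n,t)$ be the information about $u$ in $n$ observations together with $Z_t$. Apply (12) to posterior laws and use the chain rule to replace the observations, one at a time, by Gaussian ones. Since conditionally independent copies of $Z_t$ and $Z_{t'}$ are together equivalent to $Z_{t+t'}$,

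$$G_\pi(t+(1-\eta)n\iota)\le F(n,t)\le G_\pi(t+(1+\eta)n\iota). \tag{13}$$

Put $\gamma=\epsilon/3$ and $t=\gamma n\iota$, and let $\eta<\gamma/2$. By (13) and the monotonicity of $g_\pi$,

$$t\,e_\pi(n)\ge2\{F(n,t)-F(n,0)\}\ge(\gamma-2\eta)n\iota\,g_\pi((1+\gamma)n\iota).$$

Next put $n_0=\lfloor(1-\gamma)n\rfloor$, so that $n_0\ge(1-2\gamma)n$ and $n-n_0\ge\gamma n$. By (12), the monotonicity of $e_\pi$ and (13),

$$(1-\eta)\iota(n-n_0)e_\pi(n)\le2\{F(n,0)-F(n_0,0)\}\le\iota(n-n_0+2\eta n)\,g_\pi((1-\eta)n_0\iota).$$

Both inequalities of the theorem follow when $\eta$ is small enough in terms of $\epsilon$. $\square$

PROOF OF COROLLARY 9. We first treat the linear model (2) with $m$ observations, assuming $\omega_n(\theta_n,m)\to0$. Write a component of the response as $U=\eta+e$, where $\eta\in S$, $e\perp L_X^2$ and $\|e\|\le1$. Let $\|\cdot\|_m$ be the empirical norm, and let $\widehat\eta$ minimize

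$$\|U-f\|_m^2+C_1(D_j+w_j)/m$$

over $f\in F_j$ and those $j$ with $D_j+w_j\le c_1m$. Here $C_1$ is a large absolute constant and $c_1$ a small one. Only finitely many $j$ are admissible, and for large $n$ they include any $j$ that attains $\omega_n(\theta_n,m)$ to within a factor of two.

The sample second-moment matrix of a $D$-dimensional standard normal vector is within $C\{(D+x)/m\}^{1/2}$ of $I$ in operator norm with probability at least $1-2e^{-x}$, provided $D+x\le m$ [Vershynin (2018), Theorem 4.6.1]. Fix $x\ge1$, and apply this to $\operatorname{span}(F_j,\eta,e)$ with $x+w_j$ in place of $x$. For large $n$, with probability at least $1-2e^{-x}$, the errors $\delta_j$ for all admissible $j$ satisfy

$$\delta_j\le1/4,\qquad4\delta_j^2\le C_1(D_j+w_j+x)/m.$$

For $f\in F_j$, the difference $\|U-f\|_m^2-\|e\|_m^2$ is then within $\delta_j(\|f-\eta\|^2+2\|f-\eta\|)$ of $\|f-\eta\|^2$. Hence

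$$\tfrac12\|f-\eta\|^2-4\delta_j^2\le\|U-f\|_m^2-\|e\|_m^2\le\tfrac32\|f-\eta\|^2+4\delta_j^2.$$

Comparing $\widehat\eta$ with the projection of $\eta$ onto a nearly optimal $F_j$ gives

$$\|\widehat\eta-\eta\|^2\le C\{\omega_n(\theta_n,m)+x/m\}.$$

Note that $\omega_n(\theta_n,m)\ge1/m$. For $B\in\mathcal B_{\lambda'}$ with $\lambda'>0$, the components of $B\xi$ form a basis of $S$ whose Gram matrix is at least $\lambda'I$. The span of the $p$ fitted components therefore satisfies $d^2(\widehat S,S)=O_p(\omega_n(\theta_n,m))$, uniformly over $\mathcal B_{\lambda'}$.

With $m=m_n$, this verifies (P) for $\mathcal D_n=\{\theta_n\}$, using a pilot that does not depend on $\theta_n$. Run the reduction with $\lambda=0$, with any $b_n=o(n)$ such that $b_n/m_n\to\infty$, and with both the output size and $h_n$ equal to $\lfloor n/3\rfloor$. Apply the same linear estimator to the output.

For any $M_n\to\infty$, the event $d^2(\widehat S,S)>M_n\omega_n(\theta_n,n)$ has probability tending to zero in the linear models, uniformly over $\mathcal B_{\lambda'}$. By Theorem 6, its probability also tends to zero under the given link. This proves the rate, and Lemma 5 gives $\mathrm P(\widehat p=p)\to1$. $\square$
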